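\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{introcorollary}[theoremletter]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
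\newcommand{\eps}{\varepsilon}
\newcommand{\tens}{\otimes}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Optimal erasure codes with universal transversal gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a quantum code with a universal set of transversal gates can correct an erasure, in terms of the logical dimension $d$, the number of sites and their dimension. The answer is exact for an infinite family of parameters and sharp up to an absolute factor in general. In particular, the least local dimension compatible with an error $\eps$ is of order $\eps^{-(d-1)}$, already on three sites. This closes the gap between the lower bound and the constructions in the approximate Eastin--Knill theorem of Faist et al.
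\end{abstract}

\maketitle

\section{Introduction}

A quantum error-correcting code distributes a logical system over several physical sites in such a way that damage to a few of them can be undone. The safest way to compute with the encoded data is by \emph{transversal} gates, which act on each site separately and hence cannot spread errors. By the theorem of Eastin and Knill \cite{EK}, a finite-dimensional code which corrects the erasure of any one site never admits a universal set of such gates. The obstruction disappears if the sites are infinite-dimensional \cite{HNPS} or if a small error is tolerated \cite{Faist,WA}, and one is thus led to ask for the precise price of universality. This is the question answered in the present paper.\\

To formulate it, fix $d\geq 2$ and consider a code which stores $\CC^d$ in a tensor product $A_1\tens\cdots\tens A_n$. The code is called \emph{covariant} if each $A_i$ carries a unitary representation of $SU(d)$ and the encoding is equivariant, so that every logical gate is transversal. Its \emph{local dimension} is $\max_i\dim A_i$, and its \emph{error} is the purified distance to the identity channel which remains after a random site has been erased and the best decoder applied; see Section \ref{sec:codes} for the definitions. We write $D(n,d,\eps)$ for the least local dimension of a covariant code on $n$ sites with error at most $\eps$. Dimensions are most conveniently measured on the scale of the symmetric powers $\Sym^k:=\Sym^k(\CC^d)$, and we therefore put
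\[
N(k):=\binom{k+d-1}{d-1}=\prod_{h=1}^{d-1}\Big(1+\frac kh\Big)\qquad (k\in[0,\infty)).
\]

The approximate Eastin--Knill theorem of Faist, Nezami, Albert, Salton, Pastawski, Hayden and Preskill \cite[Section VII]{Faist} states that an isometric covariant code with error $\eps$ has local dimension at least $N(1/(2n\eps))$. In the same place, it is shown that for $d\geq4$ random codes on three sites reach the error $\eps$ in local dimension $O(\eps^{-d(d-1)})$. The correct exponent of $1/\eps$ was thereby left undetermined between $d-1$ and $d(d-1)$. The dependence on the logical dimension was left open as well, since for fixed $n$ and $\eps$ the lower bound is merely polynomial in $d$. The lower bound has since been reproved, refined and extended to other noise models \cite{KD,ZLJ,YMRCW,TS}, and an entropic criterion for the performance of a given code was obtained in \cite{Alexander}. On the constructive side, codes with error $O(1/n)$ on many small sites were found in \cite{YMRCW,KL,EHY}. As far as we know, neither the exponent on three sites nor the optimal dependence on $d$ has been determined.\\

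Our first result is a lower bound which is attained exactly. For $n\geq2$ and real $k\geq1$, we define
\begin{equation}\label{eq:pq}
q:=\frac{k}{d(k+d-1)},\qquad p:=q+\frac{d^2-1}{nd(k+d-1)},
\end{equation}
noting that $0<q<p<1$, and put
\[
\eps_*(n,k):=\sqrt{p(1-q)}-\sqrt{q(1-p)}.
\]

\begin{theoremletter}\label{thm:exact}
Every isometric covariant code on $n\geq2$ sites of local dimension at most $N(k)$ has error at least $\eps_*(n,k)$. If $k$ is an integer, $n>d$ and $nk\equiv1\pmod d$, then equality holds for a code all of whose sites are copies of $\Sym^k$.
\end{theoremletter}

As in \cite{Faist}, the lower bound stems from the fact that the logical charge is the sum of the local charges, so that some site must know a little about it. We use all $d^2-1$ charges at once, by means of a single invariant observable whose spectrum can be read off from the fusion rules of $SU(d)$. The main new ingredient is an extremal property of the symmetric powers: no representation of dimension at most $N(k)$ has a larger Casimir operator than $\Sym^k$ (Proposition \ref{prop:casimir}). The codes giving equality are obtained by imposing cyclic symmetry, a device due to Elovenkova, Hu and Yelin \cite{EHY}, who applied it to spins and to exterior powers.

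Cyclic codes need many sites and a congruence condition. Our second result removes both restrictions at the cost of an absolute factor, and it also allows the encoding to be an arbitrary channel. It is stated in terms of the quantity
\begin{equation}\label{eq:eta}
\eta(n,k):=\left(\frac{(d+1)(d^2-1)}{n(k+d)(nk+d^2-1)}\right)^{1/2}.
\end{equation}

\begin{theoremletter}\label{thm:all}
Let $d\geq2$ and $n\geq3$, and let $k\geq1$ be real. Every covariant code on $n$ sites of local dimension at most $N(k)$ has error at least $\frac15\eta(n,k)$, and there is an isometric one with error at most $20\,\eta(n,k)$.
\end{theoremletter}

The upper bound rests on a three-site code inside $\Sym^a\tens\Sym^a\tens\overline{\Sym^{2a-1}}$, which is constructed in Lemma \ref{lem:three}. Solving for $k$, we arrive at the answer to the question above.

\begin{introcorollary}\label{cor:dimension}
Let $d\geq2$, $n\geq3$ and $0<\eps\leq 1/(10\sqrt n)$, and put
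\[
K:=\min\Big\{\frac{d}{n\eps^2},\ \frac{d^2}{n^2\eps^2},\ \frac{d^{3/2}}{n\eps}\Big\}.
\]
Then
\[
N\big(\max\{1,K/100\}\big)\leq D(n,d,\eps)\leq N\big(\max\{1,600K\}\big).
\]
In particular, $D(n,d,\eps)=\Theta(\eps^{-(d-1)})$ as $\eps\to0$ for fixed $n$ and $d$, while $\log D(n,d,\eps)=\Theta(d)$ as $d\to\infty$ for fixed $n$ and $\eps$.
\end{introcorollary}

Thus the lower bound in \cite{Faist} has the right exponent in $\eps$, whereas the true dependence on $d$ is exponential instead of polynomial.

Lastly, we consider the loss of several sites. Denote by $D_t(n,d,\eps)$ the least local dimension of a covariant code which corrects the erasure of \emph{every} set of at most $t$ sites with error at most $\eps$. For small $\eps$, the no-cloning theorem forces $n\geq2t+1$, and it turns out that essentially the same local dimension suffices throughout this range.

\begin{theoremletter}\label{thm:many}
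For each $t\geq1$ there is a constant $C_t$ such that for all $d\geq2$, $n\geq2t+1$ and $0<\eps\leq1/(10\sqrt n)$ one has
\[
\Big(\frac{M}{100n^2}\Big)^{d-1}\leq D_t(n,d,\eps)\leq\frac1\eps\,(C_tM)^d,\qquad\text{where } M:=\min\Big\{\frac1{\eps^2},\frac{\sqrt d}{\eps}\Big\}.
\]
\end{theoremletter}

For fixed $n$ and sufficiently small $\eps$, universal transversal gates on $m$ logical qubits therefore cost $\Theta(2^m\log(1/\eps))$ physical qubits, uniformly in $m$ and $\eps$. The codes behind Theorem \ref{thm:many} are built from continuous-variable secret sharing schemes of the kind introduced by Tyc and Sanders \cite{TySa}; see also \cite{AFGM}.

\subsubsection*{Notation} Inner products are linear in the second variable, and $\log$ is the natural logarithm. For a vector $\xi$, the symbol $\proj\xi$ stands for the operator $\zeta\mapsto\inn{\xi,\zeta}\xi$. A bar denotes the entrywise conjugate of a matrix or the conjugate of a representation. Operators on some factors of a tensor product are tacitly extended by the identity on the others. Outside Section \ref{sec:gaussian}, all Hilbert spaces are finite-dimensional.

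\section{Preliminaries}

\subsection{Approximate erasure correction}\label{sec:codes}

This section collects the facts about quantum codes that will be needed below. The \emph{fidelity} of two density operators is $F(\rho,\tau):=\|\sqrt\rho\sqrt\tau\|_1^2$. By Uhlmann's theorem \cite{Uhlmann}, it equals the largest squared overlap between purifications of $\rho$ and $\tau$. The function $\sqrt F$ is jointly concave, and the \emph{purified distance} $\sqrt{1-F}$ is a metric which does not increase under channels; see \cite[Chapter 3]{Tomamichel}. For every positive invertible operator $B$, H\"older's inequality applied to $\sqrt\rho B^{1/2}\cdot B^{-1/2}\sqrt\tau$ gives
\begin{equation}\label{eq:alberti}
F(\rho,\tau)\leq\Tr(\rho B)\Tr(\tau B^{-1}),
\end{equation}
which is the easy half of Alberti's formula \cite{Alberti}.

We put $G:=SU(d)$, denote its defining representation by $L$ and let $R:=\overline L$ serve as a reference system. Both spaces are identified with $\CC^d$, so that
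\[
\Phi:=d^{-1/2}\sum_{l=1}^de_l\tens e_l\in R\tens L
\]
is an invariant unit vector.

\begin{dfn}
A \emph{covariant code} on $n$ sites consists of unitary representations $\pi_i$ of $G$ on spaces $A_1,\dots,A_n$ and a channel $\E\colon\BB(L)\to\BB(A)$, where $A:=\bigotimes_iA_i$, such that
\[
\E(uBu^*)=\pi(u)\E(B)\pi(u)^*\qquad(u\in G,\ B\in\BB(L)),
\]
with $\pi:=\bigotimes_i\pi_i$. The code is \emph{isometric} if $\E(B)=VBV^*$ for an equivariant isometry $V\colon L\to A$. Its \emph{code state} is $\rho:=(\id\tens\E)(\proj\Phi)$.
\end{dfn}

The code state is invariant under $G$. For a set $I$ of sites, we put $A_I:=\bigotimes_{i\in I}A_i$ and write $\rho_{RI}$ for the marginal of $\rho$ on $R\tens A_I$. A \emph{decoder} for $I$ is a channel $\D\colon\BB(A)\to\BB(L)$ which factors through the partial trace over $A_I$.

\begin{dfn}
The error $\eps_I\geq0$ for the erasure of $I$ is given by
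\[
1-\eps_I^2:=\max_{\D}\inn{\Phi,(\id\tens\D)(\rho)\Phi},
\]
where $\D$ runs through the decoders for $I$. Abbreviating $\eps_{\{i\}}$ to $\eps_i$, we define the \emph{error} of the code as $\big(\frac1n\sum_i\eps_i^2\big)^{1/2}$.
\end{dfn}

The next lemma is standard (see \cite{SW,BO}), but we include the short argument.

\begin{lemma}\label{lem:decoupling}
For a covariant code and a set $I$ of sites, the following holds.
\begin{itemize}
\item[(i)] The maximum defining $\eps_I$ is attained by an equivariant decoder.
\item[(ii)] One has $1-\eps_I^2\leq\max_\sigma F(\rho_{RI},\frac1d\tens\sigma)$, where $\sigma$ runs through the density operators on $A_I$. For isometric codes this is an equality.
\end{itemize}
\end{lemma}

\begin{proof}
The expression being maximised is affine in $\D$ and unchanged when $\D$ is conjugated by an element of $G$, so (i) follows by averaging. For (ii), let $\Psi\in R\tens A\tens E$ be a purification of $\rho$, with $E=\CC$ if the code is isometric. A decoder has a Stinespring isometry $W\colon A_{I^c}\to L\tens E'$, and the fidelity it achieves is
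\[
\max_\xi|\inn{\Phi\tens\xi,W\Psi}|^2,
\]
with $\xi$ ranging over the unit vectors in $E'\tens A_I\tens E$. By Uhlmann's theorem, the maximum of this over $W$ is the largest fidelity between the marginal of $\Psi$ on $R\tens A_I\tens E$ and a state of the form $\frac1d\tens\sigma$. Tracing out $E$ can only increase the fidelity.
\end{proof}

\begin{remark}
Our error coincides with the worst-case error used in \cite{Faist}. Indeed, with equivariant decoders the resulting logical channel is equivariant, and hence of the form $(1-s)\id+\frac sd\Tr(\cdot)1$ with $s\geq0$. Its fidelity on a pure state with marginal $\omega$ is $1-s+\frac sd\Tr(\omega^2)$, which is smallest at $\Phi$.
\end{remark}

\subsection{Representations of \texorpdfstring{$SU(d)$}{SU(d)}}\label{sec:reps}

Our reference for the representation theory below is \cite{FH}. We fix an orthonormal basis $(T_a)$ for the traceless self-adjoint $d\times d$ matrices, with respect to $\Tr$, and put $c:=d-1/d$. Then
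\begin{equation}\label{eq:fierz}
\sum_aT_aBT_a=\Tr(B)1-\frac Bd,\qquad\sum_aT_a^2=c,\qquad\sum_a\overline{T_a}\tens T_a=d\proj\Phi-\frac1d,
\end{equation}
and the first two identities also hold for the basis $(\overline{T_a})$. For a representation $\pi$ on a space $H$, we define the generators $\pi(T)$ by $\pi(e^{isT})=e^{is\pi(T)}$ and introduce the self-adjoint operators
\[
C_\pi:=\sum_a\pi(T_a)^2\in\BB(H)\qquad\text{and}\qquad X_\pi:=\sum_a\overline{T_a}\tens\pi(T_a)\in\BB(R\tens H).
\]
The first one is the \emph{Casimir operator}. The two are related by
\begin{equation}\label{eq:moments}
\Tr_R(X_\pi)=0\qquad\text{and}\qquad\Tr_R(X_\pi^2)=C_\pi.
\end{equation}
For the sites of a code, we write $C_i$ and $X_i$ instead of $C_{\pi_i}$ and $X_{\pi_i}$.

\subsubsection{Highest weights}
The irreducible representations $H_\lambda$ are indexed by integer vectors $\lambda=(\lambda_1\geq\cdots\geq\lambda_d)$ modulo the constant ones. Equivalently, $\lambda$ is a non-negative integer combination of the weights $\omega_j:=e_1+\cdots+e_j$, $1\leq j<d$. With $|\lambda|:=\sum_j\lambda_j$, the dimension of $H_\lambda$ and the value of its Casimir operator are
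\[
\dim(\lambda)=\prod_{i<j}\Big(1+\frac{\lambda_i-\lambda_j}{j-i}\Big),\qquad C(\lambda)=\sum_j\lambda_j(\lambda_j+d+1-2j)-\frac{|\lambda|^2}d.
\]
We use these formulas on the whole real cone spanned by the $\omega_j$. On this cone, $C$ is convex, while $\dim$ is log-concave and strictly increasing in the direction of each $\omega_j$. Note that $\dim(k\omega_1)=N(k)$ and that
\begin{equation}\label{eq:ray}
C(\kappa\omega_j)=\frac{j(d-j)}d\,\kappa(\kappa+d).
\end{equation}

\subsubsection{Fusion rules}
The representation $R\tens H_\lambda$ is the direct sum of those $H_{\lambda-e_j}$ for which $\lambda-e_j$ is non-increasing, each occurring once. Since $R$ has generators $-\overline{T_a}$, the Casimir operator of $R\tens H$ is $c+C_\pi-2X_\pi$. It follows that on the summand $H_{\lambda-e_j}\subseteq R\tens H_\lambda$, the operator $X_\pi$ acts as the scalar
\begin{equation}\label{eq:spectrum}
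\lambda_j-\frac{|\lambda|}d+d-j.
\end{equation}
In the case of $\Sym^k=H_{k\omega_1}$ only $j=1$ and $j=d$ occur, and the eigenvalues are
\[
x_+:=\frac{(d-1)(k+d)}d\qquad\text{and}\qquad x_-:=-\frac kd.
\]
We keep this notation for real $k\geq1$ and put
\[
v:=-x_+x_-=\frac{C(k\omega_1)}{d}.
\]
As $x_+-x_-=k+d-1$, the numbers $p$ and $q$ from \eqref{eq:pq} are characterised by
\begin{equation}\label{eq:means}
qx_++(1-q)x_-=0\qquad\text{and}\qquad px_++(1-p)x_-=\frac cn,
\end{equation}
and one has $qx_+^2+(1-q)x_-^2=v$. Substituting the definitions into \eqref{eq:eta} gives
\begin{equation}\label{eq:eta-two}
\frac1{\eta(n,k)^2}=\frac{n^2v}{c^2}+\frac{nx_+}c=\frac{p(1-q)}{(p-q)^2}.
\end{equation}
Since $\eps_*(n,k)=(p-q)/\big(\sqrt{p(1-q)}+\sqrt{q(1-p)}\big)$, we conclude that
\begin{equation}\label{eq:compare}
\tfrac12\eta(n,k)\leq\eps_*(n,k)\leq\eta(n,k).
\end{equation}

\section{An extremal property of symmetric powers}

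The goal of this section is to convert a bound on the dimension of a site into sharp bounds on the operators $C_\pi$ and $X_\pi$. We begin with the extreme rays of the cone of highest weights, to which the general case will afterwards be reduced by convexity.

\begin{lemma}\label{lem:ray}
Let $1\leq j<d$, let $\kappa\geq1$ be real and define $l>0$ by $C(l\omega_1)=C(\kappa\omega_j)$. Then $\kappa\leq l$ and $N(l)\leq\dim(\kappa\omega_j)$.
\end{lemma}

\begin{proof}
Nothing changes when $j$ is replaced by $d-j$, and the case $j=1$ is trivial, so we assume that $2\leq j\leq d/2$. Put $y:=\kappa(\kappa+d)\geq d+1$ and $m:=j(d-j)/(d-1)\geq1$. By \eqref{eq:ray} we have $l(l+d)=my$, whence $l\geq\kappa$. We consider
\[
g(y):=2\log\dim(\kappa\omega_j)-2\log N(l)
\]
and will show that $g$ is non-decreasing on $[d+1,\infty)$ with $g(d+1)\geq0$.

Let $U$, $U'$ and $U''$ be uniformly distributed on the arithmetic progressions of step one which are centred at zero and have $d-1$, $d-j$ and $j$ terms, respectively, with $U''$ independent of $(U,U')$. The number $\dim(\kappa\omega_j)$ is the product of the factors $1+\kappa/h$, where $h=b-a$ and $1\leq a\leq j<b\leq d$. For a uniformly random pair $(a,b)$, the variable $h-d/2$ has the same symmetric distribution as $U'+U''$. Using the identity
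\[
\Big(1+\frac\kappa h\Big)\Big(1+\frac\kappa{d-h}\Big)=1+\frac{y}{d^2/4-(h-d/2)^2}
\]
and its analogue for $N(l)$, we get
\[
g(y)=j(d-j)\,\EE\log\Big(1+\frac y{d^2/4-(U'+U'')^2}\Big)-(d-1)\,\EE\log\Big(1+\frac{my}{d^2/4-U^2}\Big).
\]
The function $x\mapsto(y+d^2/4-x^2)^{-1}$ is convex on $[-d/2,d/2]$. Differentiating and applying Jensen's inequality in $U''$ therefore yields
\begin{equation}\label{eq:derivative}
\frac{g'(y)}{j(d-j)}\geq\EE\,\frac1{y+d^2/4-U'^2}-\EE\,\frac1{my+d^2/4-U^2}.
\end{equation}
With $\theta$ uniform on $[0,1)$, we may realise $U$ and $U'$ as
\[
U=\lfloor(d-1)\theta\rfloor-\frac{d-2}2\qquad\text{and}\qquad U'=\lfloor(d-j)\theta\rfloor-\frac{d-j-1}2.
\]
Then $|U-U'|\leq(j-1)/2$ and $|U+U'|\leq(2d-j-3)/2$. Since $3j+1\leq2d$, it follows that
\[
U^2-U'^2\leq\frac{(j-1)(2d-j-3)}4\leq(j-1)(d-j-1)=(m-1)(d-1)\leq(m-1)y.
\]
The right-hand side of \eqref{eq:derivative} is thus non-negative.

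We are left with the case $\kappa=1$. Here the claim is that $\beta(l,d-1)\leq\beta(j,d-j)$, where
\[
\beta(a,b):=\frac{\Gamma(a+b+1)}{\Gamma(a+1)\Gamma(b+1)}\qquad(a,b>0).
\]
By the definition of $l$, the points $(l,d-1)$ and $(j,d-j)$ lie on the same level curve of $ab(a+b+1)$. On this curve $b$ is a decreasing function of $a$. Hence, along the arc from the first point to the second, $a$ increases and $a\leq j\leq d-j\leq b$. A forward tangent vector to the arc is
\[
\Big(\frac a{2a+b+1},\ -\frac b{a+2b+1}\Big).
\]
The series for the digamma function gives $\partial_a\log\beta=\sum_{r\geq1}\frac b{(a+r)(a+b+r)}$, and symmetrically for $\partial_b$. The derivative of $\log\beta$ along the tangent vector is consequently
\[
\sum_{r=1}^\infty\frac{ab}{a+b+r}\left(\frac1{(a+r)(2a+b+1)}-\frac1{(b+r)(a+2b+1)}\right),
\]
in which every term is non-negative because $a\leq b$.
\end{proof}

\begin{prop}\label{prop:casimir}
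Let $k\geq1$ be real and let $\pi$ be a representation of $G$ of dimension at most $N(k)$. Then $C_\pi\leq C(k\omega_1)=dv$ and $\|X_\pi\|\leq x_+$.
\end{prop}

\begin{proof}
It suffices to treat an irreducible representation with highest weight $\lambda\neq0$. Write $\lambda=\sum_{j\in J}a_j\omega_j$ with integers $a_j\geq1$. For $j\in J$ we have $\dim(\omega_j)\leq\dim(\lambda)\leq N(k)$, so there is a real number $\kappa_j\geq1$ with $\dim(\kappa_j\omega_j)=N(k)$. Lemma \ref{lem:ray} shows that
\[
\kappa_j\leq k\qquad\text{and}\qquad C(\kappa_j\omega_j)\leq C(k\omega_1).
\]
Put $s:=\sum_{j\in J}a_j/\kappa_j$. Then $\lambda/s$ is a convex combination of the points $\kappa_j\omega_j$, so log-concavity gives $\dim(\lambda/s)\geq N(k)\geq\dim(\lambda)$. This forces $s\leq1$, which means that $\lambda$ lies in the convex hull of $0$ and the $\kappa_j\omega_j$. By convexity of $C$, we get $C(\lambda)\leq C(k\omega_1)$.

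Moreover, $\lambda_1-\lambda_d=\sum_ja_j\leq k$; this last estimate is the one used in \cite{Faist}. It implies that $\big|\lambda_j-|\lambda|/d\big|\leq k(d-1)/d$ for all $j$, so the eigenvalues \eqref{eq:spectrum} have modulus at most $k(d-1)/d+d-1=x_+$.
\end{proof}

\section{Lower bounds on the error}

We now prove the lower bounds in Theorems \ref{thm:exact} and \ref{thm:all}. For the whole section, we fix a real number $k\geq1$ and a covariant code on $n\geq2$ sites with local dimension at most $N(k)$, and we denote its error by $\eps$.

\subsection{Isometric codes}
Suppose that the code is given by an isometry $V$. Equivariance means that $\sum_i\pi_i(T_a)V=VT_a$, and \eqref{eq:fierz} then yields the sum rule
\begin{equation}\label{eq:sum-rule}
\sum_{i=1}^n\Tr(\rho X_i)=\sum_a\inn{\Phi,(\overline{T_a}\tens T_a)\Phi}=c.
\end{equation}
On the other hand, $X_i$ has mean zero in every state of the form $\frac1d\tens\sigma$. To extract the best possible consequence from this discrepancy, we compare the distribution of $X_i$ in such a state with a two-point distribution, as in the classical proof of Bennett's inequality \cite{Bennett}.

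\begin{lemma}\label{lem:resolvent}
For every site $i$, every density operator $\sigma$ on $A_i$ and every $s>x_+$, it holds that
\[
\Tr\Big(\big(\tfrac1d\tens\sigma\big)(s-X_i)^{-1}\Big)\leq\frac q{s-x_+}+\frac{1-q}{s-x_-}.
\]
\end{lemma}

\begin{proof}
Let $w(x):=(x-x_-)^2(x-x_+)$ and put
\[
Q(x):=\frac{w(s)-w(x)}{(s-x)\,w(s)}.
\]
This is a quadratic polynomial with positive leading coefficient. It dominates $(s-x)^{-1}$ for $x\leq x_+$, with equality at $x_\pm$. By Proposition \ref{prop:casimir} we therefore have $(s-X_i)^{-1}\leq Q(X_i)$. The same proposition, together with \eqref{eq:moments}, shows that in the state $\frac1d\tens\sigma$ the operator $X_i$ has mean zero and second moment at most $v$. The distribution with masses $q$ and $1-q$ at $x_+$ and $x_-$ has mean zero and second moment exactly $v$. Hence the expectation of $Q(X_i)$ is at most $qQ(x_+)+(1-q)Q(x_-)$, which is the asserted bound.
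\end{proof}

\begin{prop}\label{prop:lower-isometric}
If the code is isometric, then $\eps\geq\eps_*(n,k)$.
\end{prop}

\begin{proof}
Let $s>x_+$. Combining Lemma \ref{lem:decoupling}, the inequality \eqref{eq:alberti} for $B=s-X_i$ and Lemma \ref{lem:resolvent}, we obtain
\[
1-\eps_i^2\leq\big(s-\Tr(\rho X_i)\big)\Big(\frac q{s-x_+}+\frac{1-q}{s-x_-}\Big).
\]
By \eqref{eq:sum-rule} and \eqref{eq:means}, the average over $i$ of the first factor is $p(s-x_+)+(1-p)(s-x_-)$. In terms of $r:=(s-x_+)/(s-x_-)$, this gives
\[
1-\eps^2\leq pq+(1-p)(1-q)+p(1-q)r+q(1-p)r^{-1}.
\]
Every value $r\in(0,1)$ occurs for some $s$, and as $q<p<1$ we may take $r^2=\frac{q(1-p)}{p(1-q)}$. The result is
\[
1-\eps^2\leq\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big)^2=1-\eps_*(n,k)^2.\qedhere
\]
\end{proof}

\subsection{General encoding channels}
A general encoding may pass charge to its environment, and \eqref{eq:sum-rule} can then fail. We replace it by an identity for commutators, in the spirit of Ozawa's quantitative form of the Wigner--Araki--Yanase theorem \cite{Ozawa}.

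\begin{prop}\label{prop:lower-general}
For an arbitrary encoding channel, one has $\eps\geq\frac15\eta(n,k)$.
\end{prop}

\begin{proof}
For a tuple $B=(B^b)_b$ of self-adjoint operators on $R\tens A$, indexed like the basis $(T_b)$, we use the seminorm $\|B\|_\rho:=\big(\sum_b\Tr(\rho(B^b)^2)\big)^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:robertson}
\Big|\sum_b\Tr\big(\rho[B^b,B'^b]\big)\Big|\leq2\|B\|_\rho\|B'\|_\rho.
\end{equation}
For each site $i$, choose an optimal equivariant decoder $\D_i$ and put
\[
O_i^b:=\D_i^*(T_b)\qquad\text{and}\qquad Y_i^b:=\sqrt{-1}\,[\overline{T_b},X_i].
\]
The operator $Y_i^b$ acts only on $R\tens A_i$, where $O_i^b$ acts trivially, so the two commute.

We first estimate the relevant seminorms. By \eqref{eq:fierz},
\begin{equation}\label{eq:decoded}
\sum_b\Tr\big(\rho(\overline{T_b}\tens O_i^b)\big)=d(1-\eps_i^2)-\frac1d=c-d\eps_i^2,
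\end{equation}
and Kadison's inequality gives $\sum_b(O_i^b)^2\leq c$. Hence
\begin{equation}\label{eq:O}
\|O_i-\overline T\|_\rho^2\leq2c-2(c-d\eps_i^2)=2d\eps_i^2.
\end{equation}
Expanding the squares and using \eqref{eq:fierz} and \eqref{eq:moments}, we find that
\[
\sum_b(Y_i^b)^2=\Big(C_i-\frac{X_i^2}d\Big)+cX_i^2+\frac{2X_i^2}d=C_i+dX_i^2.
\]
By Lemma \ref{lem:decoupling} and Uhlmann's theorem, there are purifications $\xi$ of $\rho_{R\{i\}}$ and $\zeta$ of some state $\frac1d\tens\sigma$ with $\|\xi-\inn{\zeta,\xi}\zeta\|\leq\eps_i$. Proposition \ref{prop:casimir} and \eqref{eq:moments} then give
\[
\Tr(\rho X_i^2)^{1/2}=\|X_i\xi\|\leq\|X_i\zeta\|+\|X_i\|\eps_i\leq\sqrt v+x_+\eps_i,
\]
and therefore
\begin{equation}\label{eq:Y}
\|Y_i\|_\rho\leq\big(dv+d(\sqrt v+x_+\eps_i)^2\big)^{1/2}\leq\sqrt d\,\big(\sqrt{2v}+x_+\eps_i\big).
\end{equation}

After relabelling the sites, we may assume that $\eps_1\leq\eps_i$ for all $i$. Equivariance of $\D_1$ gives $[\pi(T_a),O_1^b]=\D_1^*([T_a,T_b])$, where $\pi(T_a)=\sum_i\pi_i(T_a)$. Since the Casimir operator of the adjoint representation is $2d$, we also have
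\[
\sum_{a,b}[\overline{T_b},\overline{T_a}]\tens[T_a,T_b]=-2d\sum_b\overline{T_b}\tens T_b.
\]
Consequently,
\[
\sum_i\sum_b[Y_i^b,O_1^b-O_i^b]=\sum_i\sum_b[Y_i^b,O_1^b]=-2d\sqrt{-1}\sum_b\overline{T_b}\tens O_1^b.
\]
By \eqref{eq:O} we have $\|O_1-O_i\|_\rho\leq2\sqrt{2d}\,\eps_i$. Evaluating the last identity in the state $\rho$ and using \eqref{eq:robertson}, \eqref{eq:decoded} and \eqref{eq:Y}, we arrive at
\[
c-d\eps_1^2\leq2\sqrt2\sum_i\big(\sqrt{2v}+x_+\eps_i\big)\eps_i\leq4n\sqrt v\,\eps+2\sqrt2\,nx_+\eps^2.
\]
As $\eps_1\leq\eps$ and $d\leq2c\leq nx_+$, this implies $c\leq4n\sqrt v\,\eps+4nx_+\eps^2$. By \eqref{eq:eta-two}, the ratio $r:=\eps/\eta(n,k)$ thus satisfies $1\leq4r+4r^2$, so that $r\geq(\sqrt2-1)/2>1/5$.
\end{proof}

\section{Codes from symmetric powers}

In this section, we construct codes matching the bounds just obtained, and prove Theorem \ref{thm:exact}, Theorem \ref{thm:all} and Corollary \ref{cor:dimension}. The reason for using symmetric powers as sites is that everything such a site knows about the logical system is contained in one real number.

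\begin{lemma}\label{lem:one-number}
Suppose that an isometric covariant code has a site $A_i=\Sym^k$, with $k\geq1$, and that $\Tr(\rho X_i)=c/m$ for an integer $m\geq2$. Then $\eps_i\leq\eps_*(m,k)$.
\end{lemma}

\begin{proof}
The space $R\tens\Sym^k$ is the sum of two inequivalent irreducible representations, namely the eigenspaces of $X_i$ for $x_+$ and $x_-$. By Schur's lemma, both $\rho_{R\{i\}}$ and the maximally mixed state are scalar on each of them. According to \eqref{eq:means}, with $m$ in place of $n$, these two states give the first eigenspace the weights $p$ and $q$, respectively. Their fidelity is thus $\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)^2=1-\eps_*(m,k)^2$, and Lemma \ref{lem:decoupling} applies.
\end{proof}

In view of \eqref{eq:sum-rule}, the only remaining task is to share the total $c$ evenly between the sites. For Theorem \ref{thm:exact}, this is done with the cyclic symmetry of \cite{EHY}.

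\begin{proof}[Proof of Theorem \ref{thm:exact}]
The lower bound is Proposition \ref{prop:lower-isometric}. Assume now that $k$ is an integer, that $n>d$ and that $nk=rd+1$. Then $r\geq k$, so the partition $\mu:=(r+1,r,\dots,r)$ with $d$ parts dominates the partition $(k,\dots,k)$ with $n$ parts. The corresponding Kostka number, which is the multiplicity of $H_\mu\cong L$ in $(\Sym^k)^{\tens n}$, is therefore positive. The cyclic shift of the tensor factors acts on the non-zero space of equivariant maps $L\to(\Sym^k)^{\tens n}$. Let $V$ be an eigenvector for this action; by Schur's lemma it may be scaled to be an isometry. The code state of $V$ is invariant under the shift, so \eqref{eq:sum-rule} gives $\Tr(\rho X_i)=c/n$ for every $i$. By Lemma \ref{lem:one-number}, the error is at most $\eps_*(n,k)$.
\end{proof}

When there are only three sites, we balance the charge by adjusting a phase instead. We denote by $\Omega_b$ the canonical invariant unit vector in $\Sym^b\tens\overline{\Sym^b}$.

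\begin{lemma}\label{lem:three}
For every integer $a\geq1$, there is an equivariant isometry
\[
V_0\colon L\to\Sym^a\tens\Sym^a\tens\overline{\Sym^{2a-1}}
\]
whose code state has $\rho_{R\{3\}}$ maximally mixed and satisfies $\Tr(\rho X_1)=\Tr(\rho X_2)=c/2$. In particular, $\eps_3=0$ and $\eps_1,\eps_2\leq\eps_*(2,a)$.
\end{lemma}

\begin{proof}
By Pieri's rule,
\[
L\tens\Sym^{2a-1}\cong H_{(2a)}\oplus H_{(2a-1,1)}\qquad\text{and}\qquad\Sym^a\tens\Sym^a\cong\bigoplus_{j=0}^aH_{(2a-j,j)},
\]
and the flip acts on the $j$th summand of the latter space as $(-1)^j$. Let $J_0$ and $J_1$ be equivariant partial isometries which map the two summands of the former space onto their copies in the latter. For each real $\theta$, we obtain an equivariant isometry
\[
V^\theta\psi:=\big((J_0+e^{i\theta}J_1)\tens1\big)(\psi\tens\Omega_{2a-1}),
\]
whose code state we denote by $\rho^\theta$. The isometry $J_0+e^{i\theta}J_1$ touches neither $R$ nor the third site, so $\rho^\theta_{R\{3\}}$ is maximally mixed. Thus $\Tr(\rho^\theta X_3)=0$, and \eqref{eq:sum-rule} gives $\Tr(\rho^\theta(X_1+X_2))=c$. Flipping the first two sites turns $V^\theta$ into $V^{\theta+\pi}$. The continuous function $\theta\mapsto\Tr(\rho^\theta(X_1-X_2))$ therefore takes opposite values at $0$ and $\pi$, and we let $V_0:=V^\theta$ for one of its zeros. The last assertion follows from Lemmas \ref{lem:decoupling} and \ref{lem:one-number}.
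\end{proof}

To profit from additional sites, we place the logical system in a superposition of several such triples, following the pattern of the $W$-state code in \cite{Faist}.

\begin{lemma}\label{lem:blocks}
For all integers $a,m\geq1$, there is an isometric covariant code on $3m$ sites with local dimension at most $N(4a)$ such that $\eps_i\leq\eps_*(2m,a)$ for every site $i$.
\end{lemma}

\begin{proof}
The sites are grouped into $m$ blocks, each of the form
\[
\Sym^a\tens\Sym^a\tens\big(\overline{\Sym^{2a-1}}\oplus\overline{\Sym^{2a}}\big).
\]
Since $N(x)/(x+1)$ is non-decreasing, the third site has dimension $N(2a-1)+N(2a)\leq N(4a)$. A block contains the range of $V_0$ and also, through the inclusion $\Sym^{2a}\subseteq\Sym^a\tens\Sym^a$, the invariant vector $\Omega_{2a}$. These two are supported on orthogonal subspaces of the third site. Hence
\[
V\psi:=\frac1{\sqrt m}\sum_{j=1}^m\Omega_{2a}^{\tens(j-1)}\tens V_0\psi\tens\Omega_{2a}^{\tens(m-j)}
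\]
defines an equivariant isometry.

Fix a site $i$. Two different summands are distinguished by the third sites of two different blocks, and at least one of these is traced out when $\rho_{R\{i\}}$ is formed. There are thus no cross terms, and $\rho_{R\{i\}}$ is the average of the marginals of the $m$ summands. Those $m-1$ summands in which the block of $i$ holds $\Omega_{2a}$ contribute states of the form $\frac1d\tens\sigma$, and the remaining one is described by Lemma \ref{lem:three}. If $i$ is the third site of its block, then $\rho_{R\{i\}}$ is itself of the form $\frac1d\tens\sigma$, so $\eps_i=0$. Otherwise $\Tr(\rho X_i)=c/(2m)$, and we conclude by Lemma \ref{lem:one-number}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The lower bound is Proposition \ref{prop:lower-general}. For the upper bound, note that adding sites equal to $\CC$ does not increase the error of a code with $\eps_\emptyset=0$, and in particular not that of an isometric code. Note also that $\eta$ is decreasing in both variables and that, by \eqref{eq:eta},
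\[
\eta(n/\alpha,k/\beta)\leq\alpha\beta\,\eta(n,k)\qquad(\alpha,\beta\geq1).
\]
If $k\geq4$, we apply Lemma \ref{lem:blocks} with $a=\lfloor k/4\rfloor\geq k/8$ and $m=\lfloor n/3\rfloor\geq n/5$. By \eqref{eq:compare}, the error is at most $\eta(2m,a)\leq20\,\eta(n,k)$.

If $k<4$ and $n>d$, let $n'\leq n$ be maximal with $n'\equiv1\pmod d$. Then $n'>d$ and $n'\geq n/2$, and Theorem \ref{thm:exact} provides a code on $n'$ copies of $L$ with error at most $\eta(n',1)\leq8\,\eta(n,k)$.

Finally, if $k<4$ and $n\leq d$, we simply store the logical system in the first site. Since $n\leq d^2-1$, the error is at most $n^{-1/2}\leq\sqrt2\,\eta(n,1)\leq4\sqrt2\,\eta(n,k)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dimension}]
Put
\[
h(k):=\frac{nk}d+\frac{n^2k}{d^2}+\frac{n^2k^2}{d^3}.
\]
Expanding \eqref{eq:eta} and using that $d\leq d+1\leq\frac32d$ and $d^3\leq(d+1)(d^2-1)\leq\frac32d^3$, we see that
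\[
\tfrac23h(k)\leq\eta(n,k)^{-2}\leq n+h(k).
\]
By the definition of $K$, the largest of the three terms in $h(K)$ equals $\eps^{-2}$. For $k=\max\{1,600K\}$ we thus have $\eta(n,k)^{-2}\geq400\eps^{-2}$, and the upper bound follows from Theorem \ref{thm:all}.

Conversely, consider a code with error at most $\eps$. If its local dimension were less than $d$, all the representations $\pi_i$ would be trivial. The encoding would then be constant, and the error would be $\sqrt{1-d^{-2}}>\eps$. The local dimension is therefore $N(k)$ for some real $k\geq1$. Theorem \ref{thm:all} gives $n+h(k)\geq\frac1{25}\eps^{-2}$, and as $n\leq\frac1{100}\eps^{-2}$ we get $h(k)\geq\frac3{100}\eps^{-2}$. This is only possible if $k\geq K/100$.

For the last two assertions, observe that $K=d^{3/2}/(n\eps)$ when $\eps$ is small and that $K=d/(n\eps^2)$ when $d$ is large. It then suffices to use the elementary estimates
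\begin{equation}\label{eq:binomial}
\Big(1+\frac k{d-1}\Big)^{d-1}\leq N(k)\leq e^{d-1}\Big(1+\frac k{d-1}\Big)^{d-1}.\qedhere
\end{equation}
\end{proof}

\section{Gaussian codes}\label{sec:gaussian}

This section is concerned with the proof of Theorem \ref{thm:many}. We represent the logical system by one photon in $d$ modes, and send each of the modes through the same secret sharing scheme, consisting of squeezed ancillas and a generic interferometer as in \cite{TySa,AFGM}. Using two-mode squeezing between $L$ and $\overline L$ makes the encoding equivariant. The sites are at first infinite-dimensional, and they will be truncated at the end. For the standard facts about Gaussian states used below, see \cite{Weedbrook}.

Fix $t\geq1$ and choose a matrix in $SO(t+1)$, with first column $f$ and remaining $(t+1)\times t$ block $Z$, such that all square minors of $Z$ are non-zero. This is possible because each minor is a non-zero real-analytic function on the connected manifold $SO(t+1)$. Any $t$ columns of the $t\times(2t+1)$ matrix $(Z^{\mathsf T}\mid-1)$ are then linearly independent. There is consequently a number $\delta\in(0,1]$, depending only on $t$, such that
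\begin{equation}\label{eq:mds}
\|Z^{\mathsf T}\alpha-\beta\|^2\geq2\delta\big(\|\alpha\|^2+\|\beta\|^2\big)
\end{equation}
whenever $(\alpha,\beta)\in\CC^{t+1}\oplus\CC^t$ has at most $t$ non-zero coordinates.

We take $2t+1$ sites. The first $t+1$ of them are copies of the Fock space $\bigoplus_{k\geq0}\Sym^k$, with annihilation operators $a_{i,l}$, and the last $t$ are copies of its conjugate, with annihilation operators $b_{j,l}$. Here and below, $1\leq l\leq d$. The operators
\[
a'_{0,l}:=\sum_if_ia_{i,l}\qquad\text{and}\qquad a'_{j,l}:=\sum_iZ_{ij}a_{i,l}\qquad(1\leq j\leq t)
\]
again satisfy the canonical commutation relations. Given $\nu\geq1/\delta$, we define
\[
\Omega:=(\nu+1)^{-td/2}\exp\Big(\sqrt{\tfrac\nu{\nu+1}}\sum_{j=1}^t\sum_la'^*_{j,l}b^*_{j,l}\Big)|0\rangle\qquad\text{and}\qquad V\psi:=\sum_l\psi_l\,a'^*_{0,l}\,\Omega,
\]
where $|0\rangle$ is the vacuum. Thus $\Omega$ is a product of $td$ two-mode squeezed states with mean photon number $\nu$ per mode, and the modes $a'_{0,l}$ are empty in $\Omega$. As $\sum_la'^*_{j,l}b^*_{j,l}$ commutes with $G$, the vector $\Omega$ is invariant and $V$ is an equivariant isometry. Its code state will be denoted by $\rho$.

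\begin{lemma}\label{lem:gaussian}
For every set $I$ of at most $t$ sites, there is a density operator $\sigma$ on $A_I$ such that
\[
1-F\big(\rho_{RI},\tfrac1d\tens\sigma\big)\leq\min\Big\{\frac1{\delta\nu},\ \frac d{(\delta\nu)^2}\Big\}.
\]
\end{lemma}

\begin{proof}
We will write $\rho_{RI}$ as a mixture in which $A_I$ is always in a coherent state. For $w=(w_1,\dots,w_d)$ with $w_l=(\alpha_l,\beta_l)\in\CC^{t+1}\oplus\CC^t$, consider the normally ordered Weyl operator
\[
\W(w):=e^{B^*}e^{-B},\qquad B:=\sum_{i,l}\overline{\alpha_{l,i}}\,a_{i,l}+\sum_{j,l}\beta_{l,j}\,b_{j,l}.
\]
Put $\phi_l:=\inn{f,\alpha_l}$ and $\mu:=\sqrt{\nu(\nu+1)}$. In the modes $a'$ and $b$, the vector $Ve_l$ is the product of a one-photon state and two-mode squeezed states. Their characteristic functions give
\begin{equation}\label{eq:characteristic}
\inn{Ve_l,\W(w)Ve_{l'}}=\big(\delta_{ll'}-\phi_l\overline{\phi_{l'}}\big)\exp\Big(-\sum_{r=1}^dQ(w_r)\Big),
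\end{equation}
where $\delta_{ll'}$ is the Kronecker delta and
\[
Q(\alpha,\beta):=\nu\|Z^{\mathsf T}\alpha\|^2+\nu\|\beta\|^2-2\mu\operatorname{Re}\inn{Z^{\mathsf T}\alpha,\beta}.
\]
Since $0\leq\mu-\nu\leq\frac12$, we have
\[
Q(\alpha,\beta)\geq\nu\|Z^{\mathsf T}\alpha-\beta\|^2-\tfrac12\big(\|\alpha\|^2+\|\beta\|^2\big).
\]
By \eqref{eq:mds}, the restriction of the Hermitian form $Q$ to $\CC^I\subseteq\CC^{2t+1}$ is therefore given by a matrix $\Sigma\geq\delta\nu$. Let $f_I$ be the projection of $(f,0)$ onto $\CC^I$, and put
\[
y:=\Sigma^{-1/2}f_I\qquad\text{and}\qquad\gamma:=\|y\|^2\leq\frac1{\delta\nu}\leq1.
\]

Let $g_1,\dots,g_d$ be independent standard complex Gaussian vectors in $\CC^I$, and define $z_l:=\Sigma^{1/2}g_l$ and $\xi_l:=\inn{y,g_l}$. Denote by $|z\rangle\in A_I$ the coherent unit vector whose amplitude in the $l$th mode of the site $i$ is $z_{l,i}$ if $i\leq t+1$, and $-\overline{z_{l,i}}$ otherwise. For $w_1,\dots,w_d\in\CC^I$, we then have
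\[
\inn{z|\W(w)|z}=\exp\Big(\sum_r\big(\inn{z_r,w_r}-\inn{w_r,z_r}\big)\Big).
\]
The expectation of this function is $\exp(-\sum_rQ(w_r))$. Differentiating that identity twice, and using $\inn{y,\Sigma^{1/2}w_l}=\phi_l$, we get
\[
\EE\Big[\big(\xi_l\overline{\xi_{l'}}-\gamma\delta_{ll'}\big)\inn{z|\W(w)|z}\Big]=-\phi_l\overline{\phi_{l'}}\exp\Big(-\sum_rQ(w_r)\Big).
\]
A trace class operator on $A_I$ is determined by its pairings with the Weyl operators, so a comparison with \eqref{eq:characteristic} shows that
\[
\rho_{RI}=\EE\Big[\frac{1+H}d\tens\proj z\Big],\qquad\text{where }H:=\proj{\overline\xi}-\gamma\geq-\gamma.
\]
For $\sigma:=\EE\proj z$, the joint concavity of $\sqrt F$ now yields
\[
F\big(\rho_{RI},\tfrac1d\tens\sigma\big)^{1/2}\geq\frac1d\,\EE\Tr\sqrt{1+H}.
\]
The right-hand side is at least $\sqrt{1-\gamma}$, which gives the first bound. The $\xi_l$ are independent complex Gaussians of variance $\gamma$, so $\EE\Tr H=0$ and
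\[
\EE\Tr H^2=\EE\|\xi\|^4-2\gamma\,\EE\|\xi\|^2+d\gamma^2=d^2\gamma^2.
\]
As $\sqrt{1+x}\geq1+x/2-x^2/2$ for $x\geq-1$, the right-hand side is also at least $1-d\gamma^2/2$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:many}]
Clearly $D_t(n,d,\eps)\geq D(n,d,\eps)$, and the number $K$ in Corollary \ref{cor:dimension} is at least $dM/n^2$. The lower bound therefore follows from that corollary and \eqref{eq:binomial}.

For the upper bound we may assume that $n=2t+1$, since trivial sites can be added. Take $\nu:=4M/\delta$ in the construction above. By Lemma \ref{lem:gaussian}, for $|I|\leq t$ the state $\rho_{RI}$ is within purified distance $\eps/2$ of a state $\frac1d\tens\sigma$.

The total number of photons in the last $t$ sites commutes with $G$. In the state $\Omega$, it is distributed as a sum of $td$ independent geometric variables of mean $\nu$. The generating function of each of these takes the value $2$ at $1+\frac1{2\nu}$. By Markov's inequality, the probability of finding at least
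\[
m:=\big\lceil4\nu\big(td+2\log(2/\eps)\big)\big\rceil
\]
photons is thus at most
\[
2^{td}\Big(1+\frac1{2\nu}\Big)^{-m}\leq\exp\Big(td-\frac m{4\nu}\Big)\leq\frac{\eps^2}4.
\]
Let $\Omega'$ be the normalised projection of $\Omega$ onto the subspace with fewer than $m$ photons in the last $t$ sites, and define $V'$ like $V$, but with $\Omega'$ in place of $\Omega$. Then $V'$ is an equivariant isometry, and its code state $\rho'$ is within purified distance $\eps/2$ of $\rho$. In the range of $V'$ no site holds more than $m$ photons, so we may cut each site down to $\bigoplus_{k\leq m}\Sym^k$ or its conjugate.

By the triangle inequality, $\rho'_{RI}$ is within purified distance $\eps$ of $\frac1d\tens\sigma$. After applying a channel which maps $A_I$ into the truncated space and fixes the states supported there, we may assume that $\sigma$ lives on the truncated space. Lemma \ref{lem:decoupling} now shows that $\eps_I\leq\eps$ for the code $V'$.

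Finally, $1+m/d\leq12t\nu\big(1+d^{-1}\log(1/\eps)\big)$, so the local dimension satisfies
\[
\binom{m+d}d\leq e^d\Big(1+\frac md\Big)^d\leq\frac1\eps\,(12et\nu)^d.
\]
The theorem therefore holds with $C_t=48et/\delta$.
\end{proof}

\section{Examples}

We close by spelling out the results in the two regimes which have received most attention, namely that of many small sites and that of a few large ones.

\begin{example}
Suppose that the sites are no larger than the logical system, so that $k=1$. For $n>d$ with $n\equiv1\pmod d$, Theorem \ref{thm:exact} shows that the least error of an isometric covariant code is
\[
\eps_*(n,1)=\frac{\sqrt{d^2-1}}{d^2}\left(\sqrt{1+\frac{d^2-1}n}-\sqrt{1-\frac1n}\right).
\]
For one logical qubit stored in three qubits, this is $\sin(\pi/12)$. For large $n$ it is asymptotic to $\sqrt{d^2-1}/(2n)$, as opposed to the lower bound $1/(2n)$ from \cite{Faist}. The cyclic codes of \cite{EHY} on copies of $\CC^d$, as well as their codes on half-integer spins, are thus exactly optimal among isometric codes of the same size.
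\end{example}

\begin{example}
Fix $n\geq3$ and $\eps\leq1/(10\sqrt n)$, and let $d=2^m$ be large. The bound from \cite{Faist} demands a number of physical qubits per site which is linear in $m$. By Corollary \ref{cor:dimension} and \eqref{eq:binomial}, the true number is
\[
2^m\Big(\log_2\frac1{n\eps^2}+O(1)\Big),
\]
with an absolute constant in the error term once $m$ is large enough.
\end{example}

\begin{remark}
Two finer questions are not settled by our results. Outside the range covered by Theorem \ref{thm:exact}, we have determined the optimal error only up to an absolute factor. For $t\geq2$, fixed $d$ and $\eps\to0$, Theorem \ref{thm:many} places the exponent of $1/\eps$ in $D_t(2t+1,d,\eps)$ between $d-1$ and $d+1$, and we do not know whether the value $d-1$ is attained.
\end{remark}

\end{document}
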